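\documentclass[reqno,a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ts}{T_{\Sigma}}
\newcommand{\conv}{R^{\equiv}}
\newcommand{\step}[1]{\stackrel{#1}{\to}}
\newcommand{\rul}[1]{\stackrel{#1}{\mapsto}}
\newcommand{\Z}{\mathtt{Z}}
\newcommand{\Su}{\mathtt{S}}
\newcommand{\on}{\mathtt{on}}
\newcommand{\off}{\mathtt{off}}
\newcommand{\nil}{\mathtt{nil}}
\newcommand{\cons}{\mathtt{cons}}
\newcommand{\mrk}{\mathtt{mark}}
\newcommand{\vtx}{\mathtt{vtx}}
\newcommand{\rd}{\mathtt{read}}
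\newcommand{\pt}{\mathtt{pt}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\scan}{\operatorname{scan}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\can}[1]{\ulcorner #1\urcorner}

\title{\textsf{\textbf{Computable Distances and Convergent Rewriting:\\
\Large Completion, Hidden Points, and Graded Systems}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{INTRODUCTION}

An equational theory says which expressions are equal, and a convergent rewriting system tells us how to find out. Since Knuth and Bendix~\cite{KB70}, passing from the first to the second has been the standard way to compute with equations, and the reach of this method is well understood. It can fail on decidable theories: Squier~\cite{Squ87} found finitely presented monoids with a decidable word problem and no finite convergent string presentation. With auxiliary function symbols, however, it always succeeds. By a theorem of Bergstra and Tucker~\cite{BT95}, a finitely generated algebra is specified by a finite convergent term rewriting system exactly when its equality is decidable. In this sense rewriting accounts for \emph{all} computable equality.

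Quantitative algebra~\cite{MPP16} replaces equations with bounds on distances, and Gavazzo and Di Florio~\cite{GD22} have built the corresponding theory of rewriting. Steps now have costs. The distance between two terms is the cost of a cheapest conversion, and confluence asks that this cost can be realised by reducing both terms to a common reduct. Their guiding question is how distances can be \emph{computed} by symbolic manipulation, and they answer it for a range of examples, from natural numbers to edit distances. They leave completion open, and observe that a procedure may preserve which terms are convertible while spoiling how far apart they are.

Are those examples typical or exceptional? There is reason to suspect the latter. Quantitative confluence is a geometric constraint: finitely many local rules must bend a shortest path between \emph{every} pair of points into a valley. Nothing in an algorithm for a distance suggests such a shape.

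In this paper we show that, on closed terms, computability is nevertheless the only obstacle. We consider distances on the closed terms of a finite signature, and prove three results.
\begin{enumerate}
\item An integer-valued distance with non-expansive operations is presented by a finite, terminating, ground confluent system \emph{if and only if it is computable} (Theorem~\ref{thm:main}). The system can be taken linear, with a single rule of positive cost, $\on\rul{1}\off$. Consequently, a finite quantitative equational theory can be completed, with all distances between closed terms preserved, exactly when its metric word problems are decidable. Moreover, one fixed system contains every countable integer metric space.
\item Auxiliary \emph{symbols} do not suffice for this, although they do for equality. Some finite theories with a computable distance can be completed to a linear system only by adding new \emph{points} to the space (Theorem~\ref{thm:hidden}).
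\item If convergence is dropped, the real-valued distances presented by finite \emph{graded} systems are exactly those that can be computably approximated from above (Theorem~\ref{thm:graded}).
\end{enumerate}

\paragraph{Scope}
We work over the Lawvere quantale, with rational costs. Our systems terminate on all terms and are confluent on all closed terms, including those that contain auxiliary symbols. They are not confluent on terms with variables, and we do not know whether this can be achieved in general.

\paragraph{Structure of the Paper}
Section~\ref{sec:obstacles} explains informally why the classical argument breaks down, and Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:abstract} solves the geometric part of the problem at the level of abstract systems. Section~\ref{sec:terms} turns this solution into a finite term system. Sections~\ref{sec:hidden} and~\ref{sec:graded} treat hidden points and graded systems.

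\section{THREE OBSTACLES: SHAPING A PROOF}
\label{sec:obstacles}

To decide equality by rewriting, it is enough to let a machine replace each term with the least term equal to it. For distances there is a similar idea: list the points, and let each rewrite to every earlier one at a cost equal to their distance. This abstract system is terminating and confluent. Three things go wrong when we try to generate it from finitely many rules.

\paragraph{Long Steps}
Finitely many rules have finitely many costs, so long steps must be cut into short ones.

\begin{example}
Take three points $x>y>z$ at mutual distance $10$, and replace each of the three steps with a path of ten steps of cost $1$. The two immediate successors of $x$ are at distance $2$. Their only common reduct is $z$, and reaching it from both sides costs $28$.
\end{example}

The intermediate points therefore need shortcuts of their own, which bring further intermediate points, and so on.

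\paragraph{Simultaneous Choices}
A point may need arbitrarily many successors. We cannot first guess a successor for free and then pay for it, because free steps must be joinable for free, so that a free guess cannot commit us to anything. The alternatives must instead appear as separate redexes of one term. If there are many of them, two lie far apart, and both can be contracted. The result must then be close to both successors. It must also differ from the starting point, or termination is lost.

\paragraph{Contexts}
The new points occur as arguments of the original operations. We must extend the operations to them, computably and without expanding distances. Each new value is subject to infinitely many constraints.

\medskip
One construction overcomes all three obstacles. We embed the space in a graph in which the smaller neighbours of any vertex $n$ are all within distance $1$ of a single smaller neighbour $c(n)$. This vertex closes every peak at $n$, and it is where we go when two choices are made at once. The graph is built so freely that only finitely many constraints on each new value matter.

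\section{PRELIMINARIES: DISTANCES, SYSTEMS, AND PRESENTATIONS}
\label{sec:prelim}

We recall the notions of~\cite{GD22} in the case of the Lawvere quantale, using the ordinary order on $[0,\infty]$.

\paragraph{Abstract Systems}
An \emph{abstract system} is a set with \emph{steps} $a\step{\varepsilon}b$, each having a rational \emph{cost} $\varepsilon\geq0$. A \emph{conversion} is a finite sequence of steps, each taken in either direction, and its cost is the sum of their costs. A \emph{valley} is a conversion made of two reductions with a common end. The \emph{convertibility distance} $\conv(a,b)$ is the infimum of the costs of conversions between $a$ and $b$.

The system is \emph{terminating} if it has no infinite reduction. It is \emph{confluent} if $\conv(a,b)$ is also the infimum of the costs of valleys between $a$ and $b$. This is the Church--Rosser form of confluence, proved equivalent to the usual one in~\cite{GD22}. We use the quantitative Newman's Lemma from the same paper: a terminating system is confluent if, whenever $a\step{\varepsilon}b$ and $a\step{\delta}b'$, there is a valley between $b$ and $b'$ of cost at most $\varepsilon+\delta$. When only finitely many costs occur, all finite infima above are attained. Steps of cost $0$ are called \emph{free}.

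\paragraph{Term Systems}
Signatures are finite and contain a constant. We write $\Ts$ for the set of closed $\Sigma$-terms, and fix an effective enumeration $t_0,t_1,\dots$ of it, possibly with repetitions. A \emph{term system} $\R$ is a set of rules $l\rul{\varepsilon}r$, and its steps are $C[l^\sigma]\step{\varepsilon}C[r^\sigma]$ for contexts $C$ and substitutions $\sigma$. We omit the structural rules of~\cite{GD22}, which do not affect distances. A rule is \emph{linear} if neither side repeats a variable.

We call $\R$ \emph{ground convergent} if it is terminating and confluent on closed terms. By substituting a constant for all variables, a conversion between closed terms can be taken to consist of closed terms, and termination on closed terms implies termination on all terms. In a terminating system, every variable of a right-hand side occurs on the left.

\begin{definition}
A \emph{term distance} over $\Sigma$ is a pseudometric $d\colon\Ts\times\Ts\to[0,\infty]$ such that, for every $f\in\Sigma$,
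\begin{equation}\label{eq:nonexp}
d\bigl(f(u_1,\dots,u_r),f(v_1,\dots,v_r)\bigr)\leq d(u_1,v_1)+\dots+d(u_r,v_r).
\end{equation}
It is \emph{discrete} if its finite values are multiples of one rational $\theta>0$, and it is then \emph{computable} if an algorithm returns its exact value, finite or not. A system over a signature containing $\Sigma$ \emph{presents} $d$ if $\conv(t,u)=d(t,u)$ for all $t,u\in\Ts$.
\end{definition}

\begin{example}\label{ex:spaces}
Every finitely generated algebra with a metric and non-expansive operations gives a term distance. So does every bare metric space $X=\{x_0,x_1,\dots\}$. Add a copy of $\N$ whose elements are at infinite distance from all other points, and interpret $\Z$ as $0$, $\Su$ as $n\mapsto n+1$, and $\pt$ as $n\mapsto x_n$. Both maps send $X$ to $0$.
\end{example}

One half of our characterisation is immediate.

\begin{proposition}\label{prop:easy}
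A term distance presented by a finite ground convergent system is discrete and computable.
\end{proposition}

\begin{proof}
The costs of the rules have a common denominator, which gives discreteness. The system is terminating and finitely branching, so by K\H{o}nig's Lemma each term has finitely many reductions, and we can list them. By confluence, the distance between two terms is the least cost of a valley formed from these lists, or $\infty$ if there is none.
\end{proof}

\section{ABSTRACT SYSTEMS: EMBEDDING DISTANCES IN CONVERGENT GRAPHS}
\label{sec:abstract}

\subsection{Domination and Confluence}

\begin{definition}
A \emph{dominated graph} is an undirected graph on $\N$, with path metric $\rho$, together with a function $c\colon\N\to\N$ such that $c(0)=0$ and, for every $n>0$:
\begin{enumerate}
\item $c(n)<n$ and $c(n)$ is a neighbour of $n$;
\item $\rho(m,c(n))\leq1$ for every neighbour $m<n$ of $n$.
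\end{enumerate}
\end{definition}

In graph theory such graphs are called constructible~\cite{CLP00}, and their finite counterparts are the cop-win graphs~\cite{NW83}. They are connected, by the first condition. Directing each edge towards its smaller end, with cost $1$, gives a terminating system. The next lemma says that it is confluent.

\begin{lemma}\label{lem:valley}
In a dominated graph, any two vertices are joined by a shortest path that first decreases and then increases. Either part may be empty.
\end{lemma}

\begin{proof}
Among the shortest paths, take one whose vertices have the least sum. Suppose it has consecutive vertices $m,n,m'$ with $m,m'<n$. Then $c(n)$ is within distance $1$ of both $m$ and $m'$. Replacing $n$ with $c(n)$ gives a shortest path with a smaller sum, a contradiction.
\end{proof}

\subsection{Embedding Spaces}

A \emph{box} is a finite product of finite integer intervals, with the metric $\rho(u,v)=\max_i|u_i-v_i|$. Two points of a box at distance $n$ are joined by $n$ moves of length $1$. Boxes also have the \emph{ball property}: finitely many balls with centres $z_i$ and radii $r_i\in\N$ have a common point whenever $\rho(z_i,z_j)\leq r_i+r_j$ for all $i,j$. Indeed, in each coordinate the balls give pairwise intersecting intervals, and these have a common point.

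\begin{lemma}\label{lem:embed}
Let $X=\{x_0,x_1,\dots\}$ carry a pseudometric $d$ with values in $\N$. There are a dominated graph and a map $\iota\colon X\to\N$ such that:
\begin{enumerate}
\item $\rho(\iota x,\iota y)=d(x,y)$ for all $x,y\in X$;
\item the graph has the ball property;
\item for each vertex $v$ there is a number $k(v)$ such that, for all $x\in X$,
\[
\rho(v,\iota x)=\min_{j\leq k(v)}\bigl(\rho(v,\iota x_j)+d(x_j,x)\bigr).
\]
\end{enumerate}
The functions $\rho$, $c$, $k$, and $j\mapsto\iota x_j$ are uniformly computable from $(i,j)\mapsto d(x_i,x_j)$.
\end{lemma}

\begin{proof}
We build boxes $G_0\subset G_1\subset\cdots$, each embedded isometrically in the next, such that $G_k$ contains points $\iota x_0,\dots,\iota x_k$ at the correct mutual distances. The box $G_0$ consists of the single point $\iota x_0$.

Given $G_k$, put $r_j=d(x_j,x_{k+1})$ for $j\leq k$, and define
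\[
\varphi(v)=\min_{j\leq k}\bigl(\rho(v,\iota x_j)+r_j\bigr)\qquad(v\in G_k).
\]
The function $\varphi$ is non-expansive, and $\varphi(\iota x_j)=r_j$ by the triangle inequality. Let
\[
G_{k+1}=G_k\times\{0,\dots,1+\max\varphi\},
\]
and identify $v\in G_k$ with $(v,\varphi(v))$. This identification is isometric because $\varphi$ is non-expansive. Since $d(x_i,x_j)\leq r_i+r_j$, the ball property gives $z\in G_k$ with $\rho(z,\iota x_j)\leq r_j$ for all $j\leq k$. Then $\rho(v,z)\leq\varphi(v)$ for every $v\in G_k$. Setting $\iota x_{k+1}=(z,0)$, we obtain
\begin{equation}\label{eq:free}
\rho(v,\iota x_{k+1})=\max\bigl(\rho(v,z),\varphi(v)\bigr)=\varphi(v)\qquad(v\in G_k).
\end{equation}
In particular $\rho(\iota x_j,\iota x_{k+1})=r_j$, as required.

Take the union of the boxes, and join two points when they are at distance $1$. Every finite set of points lies in one box. Hence $\rho$ is the path metric of this graph, and (1) and (2) hold.

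For (3), let $k=k(v)$ be least with $v\in G_k$. The inequality $\leq$ is the triangle inequality. We prove $\geq$ for $x=x_m$ by induction on $m$, the case $m\leq k$ being trivial. For $m>k$, equation~\eqref{eq:free} gives $j<m$ with $\rho(v,\iota x_m)=\rho(v,\iota x_j)+d(x_j,x_m)$. By induction, there is $i\leq k$ with $\rho(v,\iota x_j)=\rho(v,\iota x_i)+d(x_i,x_j)$. Therefore $\rho(v,\iota x_m)\geq\rho(v,\iota x_i)+d(x_i,x_m)$.

It remains to number the vertices and define $c$. We number $G_0$ first, and then each of the finite nonempty sets $G_{k+1}\setminus G_k$ in turn. Within such a set, we first list the \emph{upper} points $(v,h)$, those with $h>\varphi(v)$, by increasing $h$. We then list the \emph{lower} points, those with $h<\varphi(v)$, by decreasing $h$. Ties are broken lexicographically. Let $(v',h')$ be a neighbour of $(v,h)$ that is listed earlier. Then $\rho(v,v')\leq1$, and so $|\varphi(v)-\varphi(v')|\leq1$.
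\begin{itemize}
\item If $(v,h)$ is upper, put $c(v,h)=(v,h-1)$, which is an earlier neighbour. Either $(v',h')$ is upper, so that $h'\leq h$, or $h'=\varphi(v')\leq\varphi(v)+1\leq h$. Thus $h'\in\{h-1,h\}$.
\item If $(v,h)$ is lower, put $c(v,h)=(v,h+1)$, which is an earlier neighbour. Either $(v',h')$ is lower, so that $h'\geq h$, or $h'\geq\varphi(v')\geq\varphi(v)-1\geq h$. Thus $h'\in\{h,h+1\}$.
\end{itemize}
In both cases $(v',h')$ is within distance $1$ of $c(v,h)$. Finally, each stage is a finite computation, once we agree to choose the first suitable $z$.
\end{proof}

\subsection{Extending Operations}

The ball property lets us satisfy finitely many constraints at once. Property (3) reduces the infinitely many constraints coming from $X$ to finitely many.

\begin{lemma}\label{lem:extend}
Let $X_1,\dots,X_r,Y$ be computable spaces as in Lemma~\ref{lem:embed}, each embedded in its graph. Let $g\colon X_1\times\dots\times X_r\to Y$ be computable and satisfy $d(g\bar x,g\bar y)\leq\sum_l d(x_l,y_l)$. For tuples of vertices, put $D(\bar u,\bar v)=\sum_l\rho(u_l,v_l)$. Then there is a computable $G\colon\N^r\to\N$ with
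\[
\rho(G\bar u,G\bar v)\leq D(\bar u,\bar v)\qquad\text{and}\qquad G(\iota\bar x)=\iota(g\bar x).
\]
\end{lemma}

\begin{proof}
We define $G$ on one tuple after another. At each stage, a \emph{constraint} is either a pair $(\iota\bar x,\iota(g\bar x))$ or a pair $(\bar u,G\bar u)$ already defined. We maintain the invariant that any two constraints $(\bar u,z)$ and $(\bar u',z')$ satisfy $\rho(z,z')\leq D(\bar u,\bar u')$. It holds initially, by the hypothesis on $g$.

Let $\bar v$ be the next tuple. Let $B$ be the finite set of tuples $\bar y$ whose $l$th entry is among the first $k(v_l)+1$ points of $X_l$, for each $l$. Consider the finitely many constraints $(\bar u,z)$ that come from $B$ or from earlier stages, and for each take the ball with centre $z$ and radius $D(\bar v,\bar u)$. By the invariant, any two of them satisfy
\[
\rho(z,z')\leq D(\bar u,\bar u')\leq D(\bar v,\bar u)+D(\bar v,\bar u').
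\]
So the balls have a common vertex. Let $G\bar v$ be the least one, which we find by search.

We check the remaining constraints. Given any $\bar x$, property (3) in each coordinate gives $\bar y\in B$ with $D(\bar v,\iota\bar x)=D(\bar v,\iota\bar y)+D(\iota\bar y,\iota\bar x)$. Hence
\[
\rho(G\bar v,\iota(g\bar x))\leq\rho(G\bar v,\iota(g\bar y))+d(g\bar y,g\bar x)\leq D(\bar v,\iota\bar x).
\]
This preserves the invariant. For $\bar v=\iota\bar x$, it also gives $G\bar v=\iota(g\bar x)$.
\end{proof}

We now allow infinite distances. Given a sequence of dominated graphs $(\rho_p,c_p)_{p\in\N}$, we regard their disjoint union as a graph on $\N\times\N$. Its path metric $\rho$ is $\infty$ between pairs with different first entries.

\begin{proposition}\label{prop:host}
Let $d$ be a computable term distance with values in $\N\cup\{\infty\}$. There are a uniformly computable sequence of dominated graphs $(\rho_p,c_p)$, a map $\iota\colon\Ts\to\N\times\N$, and computable operations $F_f$ on $\N\times\N$, for $f\in\Sigma$, such that
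\[
\rho(\iota t,\iota u)=d(t,u),\qquad
\iota(f(\bar t\,))=F_f(\iota\bar t\,),\qquad
\rho(F_f\bar a,F_f\bar b)\leq\sum_l\rho(a_l,b_l).
\]
\end{proposition}

\begin{proof}
Let $X_p$ be the decidable set of terms at finite distance from $t_p$, enumerated effectively, with repetitions allowed. Lemma~\ref{lem:embed} gives a graph $(\rho_p,c_p)$ and a map $\iota_p\colon X_p\to\N$. For a term $t$, let $p(t)$ be the least $p$ with $t\in X_p$, and put $\iota t=(p(t),\iota_{p(t)}t)$. This map preserves distances.

By~\eqref{eq:nonexp}, the symbol $f$ maps $X_{p_1}\times\dots\times X_{p_r}$ into $X_q$, where $q=p(f(t_{p_1},\dots,t_{p_r}))$. Let $G$ be the extension given by Lemma~\ref{lem:extend}, whose construction is uniform in $p_1,\dots,p_r$. Put $F_f((p_1,n_1),\dots,(p_r,n_r))=(q,G(n_1,\dots,n_r))$. The last inequality of the statement is trivial if some $a_l$ and $b_l$ have different first entries. All remaining claims follow from Lemma~\ref{lem:extend}.
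\end{proof}

\section{TERM SYSTEMS: ONE RULE OF POSITIVE COST}
\label{sec:terms}

\subsection{Machines and Sorts}

Our system must behave well on every closed term, including terms that no sensible computation produces. Two classical tools take care of this.

A \emph{counter machine} is a deterministic finite program with finitely many registers over $\N$. An instruction increments a register, or tests a register for zero and decrements it if it is positive, or halts. The following is the counter-machine form of a result of Davis~\cite{Dav56}.

\begin{lemma}\label{lem:machine}
Every total computable $g\colon\N^a\to\N^b$ is computed by a counter machine that halts from every state and every content of its registers.
\end{lemma}

\begin{proof}
Call a structured program \emph{bounded} if each of its loops has the form ``while $z>0$, decrement $z$ and run $P$'', where $P$ does not mention $z$. By induction on its structure, a bounded program exits from every control point, whatever its registers contain. Every primitive recursive function is computed by a bounded program that first clears its scratch registers and leaves its inputs unchanged~\cite{MR67}.

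Fix an algorithm for $g$. Our machine repeatedly increments a clock and runs a bounded program that tests whether the algorithm stops on the inputs within the time on the clock. When the test succeeds, another bounded program writes the result in the first $b$ registers. From an arbitrary configuration, the current pass comes to an end. All later passes see the same inputs and an increasing clock, so the test eventually succeeds.
\end{proof}

\begin{notation}
We identify $n$ with the numeral $\Su^n(\Z)$, and omit the cost of free rules. A configuration of a machine is a term $q(x_1,\dots,x_m)$, with one symbol $q$ for each state. Instructions become free linear rules of the forms
\[
q(\dots x\dots)\mapsto q'(\dots\Su(x)\dots),\qquad
q(\dots\Su(x)\dots)\mapsto q'(\dots x\dots),\qquad
q(\dots\Z\dots)\mapsto q'(\dots\Z\dots).
\]
A \emph{machine call} $l\Rightarrow r[g(\bar x)]$ abbreviates the rules of a machine for $g$ given by Lemma~\ref{lem:machine}, with fresh state symbols, together with
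\[
l\mapsto q_{\mathrm{start}}(\bar x,\Z,\dots,\Z),\qquad q_{\mathrm{halt}}(y_1,\dots,y_m)\mapsto r[y_1,\dots,y_b].
\]
Every configuration whose arguments are numerals reduces deterministically, in finitely many steps, to an instance of $r$. We call this instance its \emph{outcome}.
\end{notation}

It is convenient to describe systems using sorts, and to remove the sorts afterwards. A \emph{sorted system} is a finite linear system over a many-sorted signature in which the two sides of each rule are well-sorted non-variable terms of the same sort, and all variables on the right occur on the left. For each sort we fix a well-sorted closed term, its \emph{default}.

The sort of an arbitrary closed term is the result sort of its root. An \emph{alien} of $t$ is an outermost proper subterm whose sort is not the one its parent expects. Let $\pi(t)$ be the well-sorted term obtained by replacing each alien with the default of the expected sort. The unsorted system $\R^+$ consists of $\R$ and the free linear \emph{cleaning rules}
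\[
g(x_1,\dots,g'(\bar y),\dots,x_r)\mapsto g(x_1,\dots,e,\dots,x_r),
\]
one for each argument place of each symbol $g$ and each symbol $g'$ of the wrong sort for that place. Here $e$ is the default of the expected sort.

\begin{lemma}\label{lem:sorts}
Let $\R$ be a sorted system, and let $t,u$ be closed terms.
\begin{enumerate}
\item In $\R^+$, the term $t$ reduces for free to $\pi(t)$.
\item If $t\step{\varepsilon}u$ in $\R^+$, then $\pi(t)=\pi(u)$ or $\pi(t)\step{\varepsilon}\pi(u)$ in $\R$.
\item If $\R$ is terminating and confluent on well-sorted closed terms, then $\R^+$ is ground convergent.
\end{enumerate}
In particular, the distance in $\R^+$ between well-sorted closed terms is determined by well-sorted conversions of $\R$.
\end{lemma}

\begin{proof}
For (1), clean each alien. For (2), note that no rule changes the sort of a term. There are three kinds of step. A step inside an alien leaves it an alien, and does not change $\pi(t)$. A cleaning step outside the aliens removes one alien, and does not change $\pi(t)$ either. Any other step uses a rule of $\R$, whose well-sorted pattern lies outside the aliens. The aliens are then moved or erased but never copied, and the same rule rewrites $\pi(t)$ to $\pi(u)$.

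For (3), we prove termination by induction on the size of $t$. A reduction from $t$ has finitely many steps of the third kind, since $\pi(t)$ terminates. It has finitely many of the second kind, since the number of aliens never grows. It has finitely many of the first kind, since each alien of $t$ terminates. Finally, by (2), a conversion between $t$ and $u$ gives one between $\pi(t)$ and $\pi(u)$ of no greater cost. Replace the latter with a valley, and apply (1).
\end{proof}

\subsection{The System}

Fix the data of Proposition~\ref{prop:host}. We represent the vertex $(p,n)$ by the numeral $p$ and a list of $n$ tokens $\on$. Switching off the token that is followed by $i$ others requests a move to $(p,i)$. The answer is given by the computable function
\[
\sel_p(n,i,k)=
\begin{cases}
n&\text{if }k=0,\\
i&\text{if }k=1,\ i<n,\text{ and }\rho_p(i,n)=1,\\
c_p(n)&\text{otherwise,}
\end{cases}
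\]
where $k$ is the number of tokens switched off. Domination gives the two facts we need:
\begin{gather}
\rho_p\bigl(\sel_p(n,i,k),\sel_p(n,i',k+1)\bigr)\leq1\quad\text{for all }n,i,i',k,\label{eq:lip}\\
\sel_p(n,i,k)<n\quad\text{if }n,k>0.\label{eq:down}
\end{gather}
Indeed, for $n,k>0$ the value of $\sel_p$ is a smaller neighbour of $n$, and for $k\geq2$ it is $c_p(n)$. For $n=0$ it is always $0$.

There are four sorts.
\begin{itemize}
\item \emph{Numerals} are built from $\Z$ and $\Su$.
\item \emph{Tokens} are the constants $\on$ and $\off$.
\item \emph{Lists} are built from $\nil$ and two constructors, $\cons$ and $\mrk$, each taking a token and a list.
\item \emph{Elements} are built from the symbols of $\Sigma$, which take elements, and from $\vtx$, the symbols $\rd_f$, and the machine states.
\end{itemize}
The symbol $\vtx$ takes two numerals and a list. For $f$ of arity $r$, the symbol $\rd_f$ takes $r$ \emph{blocks}, each consisting of four numerals and a list. Here $f$ ranges over $\Sigma$ and one extra unary index $\mathrm{id}$, for which $F_{\mathrm{id}}$ is the identity. Put
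\[
g_f(p_1,n_1,i_1,k_1,\dots,p_r,n_r,i_r,k_r)=F_f\bigl((p_1,\sel_{p_1}(n_1,i_1,k_1)),\dots,(p_r,\sel_{p_r}(n_r,i_r,k_r))\bigr).
\]
The sorted system $\R_d$ has the following rules. In (R4), $f$ ranges over $\Sigma$. The rules (R5) are present for each block and each $\gamma\in\{\cons,\mrk\}$. In (R6), the two outputs of $g_f$ fill the first two arguments of $\vtx$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}\vspace{-1ex}
\begin{gather}
\on\rul{1}\off\tag{R0}\\
\cons(\off,w)\mapsto\mrk(\off,w)\qquad
\cons(b,\mrk(b',w))\mapsto\mrk(b,\mrk(b',w))\tag{R1}\\
\vtx(p,\Su(n),w)\mapsto\vtx(p,n,\cons(\on,w))\tag{R2}\\
\vtx(p,\Z,\mrk(b,w))\mapsto\rd_{\mathrm{id}}(p,\Z,\Z,\Z,\mrk(b,w))\tag{R3}\\
f(\vtx(p_1,\Z,w_1),\dots,\vtx(p_r,\Z,w_r))\mapsto\rd_f(p_1,\Z,\Z,\Z,w_1;\dots;p_r,\Z,\Z,\Z,w_r)\tag{R4}\\
\begin{aligned}
\rd_f(\dots;p,n,i,k,\gamma(\on,w);\dots)&\mapsto\rd_f(\dots;p,\Su(n),\Su(i),k,w;\dots)\\
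\rd_f(\dots;p,n,i,k,\gamma(\off,w);\dots)&\mapsto\rd_f(\dots;p,\Su(n),\Z,\Su(k),w;\dots)
\end{aligned}\tag{R5}\\
\rd_f(p_1,n_1,i_1,k_1,\nil;\dots;p_r,n_r,i_r,k_r,\nil)\Rightarrow\vtx(g_f(p_1,\dots,k_r),\nil)\tag{R6}
\end{gather}
\end{minipage}}
\medskip

Rule (R2) lays out the tokens, and (R1) reports a switched token to the head of its list. Rules (R3) and (R4) start reading. Rules (R5) count the tokens, and (R6) computes the next vertex. Tokens may be switched at any moment, even while their list is being written or read.

\subsection{Termination and Confluence}

In the next three lemmas, all terms are closed and well-sorted.

\begin{lemma}\label{lem:sn}
The system $\R_d$ is terminating.
\end{lemma}

\begin{proof}
Numerals have no steps. Tokens and lists terminate, since (R0) and (R1) decrease the total number of occurrences of $\on$ and $\cons$.

Consider an element whose root is not in $\Sigma$. If its root is $\rd_f$ or a machine state, only finitely many steps can occur before the root becomes $\vtx$, because (R5) shortens a list and all machines halt. If its root is $\vtx$, only finitely many steps can occur without using (R3). An infinite reduction must therefore use (R3) infinitely often.

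Let $N_j\geq1$ be the length of the list at the $j$th use of (R3). This list is then read in full, and the machine produces $\vtx(p,\sel_p(N_j,i,k),\nil)$, where $k$ is the number of tokens $\off$ that were read. Hence $N_{j+1}=\sel_p(N_j,i,k)$. For $j\geq2$, the list was generated from $\nil$ by (R0)--(R2), and such a list contains a $\mrk$ only if it contains an $\off$. Since (R3) applies, we have $k\geq1$. By~\eqref{eq:down}, $N_{j+1}<N_j$ for all $j\geq2$, which is impossible.

Finally, for $f\in\Sigma$, we treat $f(u_1,\dots,u_r)$ by induction on its size. Its arguments terminate, so an infinite reduction would use (R4) at the root. This leads to a term of the kind just considered.
\end{proof}

We assign a vertex to each element. Define
\begin{gather*}
\scan(n,i,k,\nil)=(n,i,k),\\
\scan(n,i,k,\gamma(\on,w))=\scan(n+1,i+1,k,w),\qquad
\scan(n,i,k,\gamma(\off,w))=\scan(n+1,0,k+1,w).
\end{gather*}
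The value of a block is $[p,n,i,k,w]=(p,\sel_p(\scan(n,i,k,w)))$. The \emph{value} of an element is given by
\[
\val{\vtx(p,n,w)}=[p,n,n,0,w],\qquad
\val{\rd_f(B_1;\dots;B_r)}=F_f([B_1],\dots,[B_r]),\qquad
\val{f(\bar u)}=F_f(\val{\bar u}).
\]
A machine configuration has the value of its outcome. By Proposition~\ref{prop:host}, $\val{t}=\iota t$ for $t\in\Ts$.

\begin{lemma}\label{lem:value}
If $t\step{\varepsilon}u$ is a step between elements, then $\rho(\val t,\val u)\leq\varepsilon$.
\end{lemma}

\begin{proof}
Free steps preserve values. For (R1), this is because $\scan$ does not distinguish $\cons$ from $\mrk$. For (R2), we have $\scan(n,n,0,\cons(\on,w))=\scan(n+1,n+1,0,w)$. For (R3)--(R5) it is immediate from the definitions. For (R6), use the definition of $g_f$ and the equality $\val{\vtx(p,n,\nil)}=(p,n)$.

A step (R0) takes place in the list of one $\vtx$ or of one block. It leaves the first component of the corresponding scan unchanged and increases the third by one. By~\eqref{eq:lip}, the value of this $\vtx$ or block moves by at most $1$. The value of $t$ is obtained from it by applying operations $F_f$, and these are non-expansive.
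\end{proof}

The \emph{canonical term} $\can{p,n}$ is $\vtx(p,\Z,w)$, where $w$ consists of $n$ cells $\cons(\on,-)$. Its value is $(p,n)$.

\begin{lemma}\label{lem:canonical}
Every element $t$ reduces for free to $\can{\val t}$. Moreover, if $m<n$ and $\rho_p(m,n)=1$, then $\can{p,n}$ reduces to $\can{p,m}$ at cost $1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:sn} and~\ref{lem:value}, the first claim follows once we show that an element with no free step is canonical. We argue by induction on its size. Its root is not $\rd_f$ or a machine state, as such terms always have a free step. Its root is not in $\Sigma$, for then its arguments would be canonical and (R4) would apply. So the element is $\vtx(p,n,w)$. By (R2) we have $n=0$, and by (R3) the list $w$ does not begin with $\mrk$. By (R1), it then contains neither $\mrk$ nor $\off$.

For the second claim, switch off the token that is followed by exactly $m$ others. The result has value $(p,\sel_p(n,m,1))=(p,m)$, and the first claim applies.
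\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For a term distance $d$, the following are equivalent.
\begin{enumerate}
\item $d$ is discrete and computable.
\item $d$ is presented by a finite ground convergent system.
\item $d$ is presented by a finite, linear, ground convergent system whose only rule of positive cost rewrites one constant to another.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{prop:easy}. Assume (1). After rescaling, we may suppose that $d$ has values in $\N\cup\{\infty\}$. We show that $\R_d^+$ satisfies (3). By Lemmas~\ref{lem:sorts} and~\ref{lem:sn}, it is enough to check confluence and distances in $\R_d$, on well-sorted closed terms.

Let $t$ and $u$ be elements. By Lemma~\ref{lem:value}, every conversion between them costs at least $\rho(\val t,\val u)$. If this number is finite, Lemma~\ref{lem:valley} gives a shortest path from $\val t$ to $\val u$ that first decreases and then increases. Lemma~\ref{lem:canonical} turns this path into a valley between $t$ and $u$ of the same cost. So $\R_d$ is confluent on elements, and $\conv(t,u)=\rho(\val t,\val u)$. For $t,u\in\Ts$, this equals $\rho(\iota t,\iota u)=d(t,u)$.

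On the other sorts, only (R0) and (R1) apply. Each such step relabels one symbol and disables no step at another position, and two steps at the same position have the same result. So every local peak closes at no greater cost, and Newman's Lemma gives confluence.
\end{proof}

\begin{remark}
Rule (R0) overlaps with the first rule of (R5). Each closed instance of this critical pair is joinable at cost at most $1$, but the valley depends on the instance. The pair itself, with a variable as the tail of the list, is not joinable. This is why our proof uses values and does not go through the critical pair lemma of~\cite{GD22}.
\end{remark}

\subsection{Completion, Universality, and Approximation}

Let $\mathcal E$ be a finite quantitative equational theory in the sense of~\cite{GD22}, with rational bounds. It need not be linear. Its distance $E$ on closed terms is the convertibility distance of its equations, oriented arbitrarily, and so it is a discrete term distance. The \emph{reachability} problem asks whether $E(t,u)<\infty$. The \emph{$\varepsilon$-reachability} problem asks whether $E(t,u)<\varepsilon$, and we take the rational $\varepsilon$ as part of the input.

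\begin{corollary}[Completion]
A finite ground convergent system presenting $E$ exists if and only if reachability and $\varepsilon$-reachability are decidable for closed terms of $\mathcal E$.
\end{corollary}

\begin{proof}
Since $E$ is discrete, deciding both problems amounts to computing $E$. Apply Theorem~\ref{thm:main}.
\end{proof}

Every stage of the construction is effective, so the system can be computed from $\mathcal E$ and the two decision procedures. It also comes with a computable optimal strategy for pairs of convertible terms. Reduce both for free to canonical terms $\can{p,m}$ and $\can{p,n}$. As long as they differ, move the larger vertex to a smaller neighbour that is closer to the other one. Lemma~\ref{lem:valley} guarantees that there is such a neighbour.

\begin{corollary}[Universality]
There is one finite, linear, ground convergent system whose closed terms contain an isometric copy of every countable metric space with integer distances.
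\end{corollary}

\begin{proof}
Build the integer Urysohn space by realising, one after another, all integer one-point extensions of finite subsets. The distances from each new point to the other old points are those of shortest paths through the subset (cf.~\cite{Kat88}). This space is computable, and every countable integer metric space embeds in it, point by point. Apply Theorem~\ref{thm:main} through Example~\ref{ex:spaces}.
\end{proof}

\begin{corollary}[Approximation]
Let $d$ be a term distance such that $d(t,u)=0$ and $d(t,u)=\infty$ are decidable, and finite values can be computed to any precision. For every rational $\varepsilon>0$ there is a finite, linear, ground convergent system with $d\leq\conv\leq(1+\varepsilon)d+\varepsilon$ on $\Ts$.
\end{corollary}

\begin{proof}
The finite numbers $d(t,u)/m$, for $m\geq1$, form a computable sequence of reals. By nested intervals, choose a computable real $\eta$ between $\varepsilon/(1+\varepsilon)$ and $\varepsilon$ that differs from all of them. Then $d(t,u)/\eta$ is never a positive integer, so $d'=\varepsilon\lceil d/\eta\rceil$ is computable. It is a term distance, because the ceiling function is monotone and subadditive. Since $d\leq d'\leq(1+\varepsilon)d+\varepsilon$, Theorem~\ref{thm:main} gives the result.
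\end{proof}

\section{THE PRICE OF COMPLETION: HIDDEN POINTS}
\label{sec:hidden}

A \emph{point} of a system is a class of closed terms at mutual distance $0$. In a system presenting a distance over $\Sigma$, a point is \emph{hidden} if it contains no $\Sigma$-term. Our construction creates many hidden points. When $d$ takes only the values $0$ and $\infty$, the theorem of Bergstra and Tucker~\cite{BT95} shows that none are needed. We now prove that for distances they can be unavoidable.

\begin{lemma}\label{lem:degree}
Let $\R$ be a finite ground convergent system whose rules of positive cost are linear. There is a number $K$ with the following property. Suppose that a convertibility class has finitely many points, and that their distances form the path metric of a graph with no cycle of length $3$ or $4$. Then this graph has a vertex of degree at most $K$.
\end{lemma}

\begin{proof}
By termination and confluence, each point $x$ contains exactly one term $u_x$ with no free step, and all terms of $x$ reduce for free to $u_x$. Consequently, no nonempty reduction from $u_x$ ends in $x$, as it could be extended to a cycle. In the given class, every step from $u_x$ therefore costs at least $1$.

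Write $x\rhd y$ if $u_x$ has a step of cost $1$ to a term of $y$. By termination, $\rhd$ has no cycles. If $x$ and $y$ are adjacent, there is a valley of cost $1$ between $u_x$ and $u_y$. Exactly one of its sides is nonempty, and that side is a step of cost $1$ followed by free steps. So $x\rhd y$ or $y\rhd x$. Since the graph is finite, some vertex $x$ satisfies $x\rhd y$ for all its neighbours $y$. Choose a step from $u_x$ witnessing each of these relations.

Let $h$ bound the length of positions in left-hand sides, and put $K=|\R|(h+1)$. Suppose that $x$ has more than $K$ neighbours. A rule and a position determine a step, so the chosen steps occupy more than $h+1$ positions. Hence two of them, say $u_x\to t$ and $u_x\to t'$, are either at disjoint positions or nested more than $h$ levels apart. In the second case, the inner redex lies within the substitution of the outer one. By linearity, $t$ and $t'$ reach a common term $t''$, each in at most one step of cost $1$.

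Let $y,y',z$ be the points of $t,t',t''$. Then $y$ and $y'$ are distinct neighbours of $x$, the point $z$ is within distance $1$ of both, and $z\neq x$ by the first paragraph. If $z\in\{y,y'\}$, then $x,y,y'$ form a triangle. Otherwise $x,y,z,y'$ form a cycle of length $4$. Both are excluded.
\end{proof}

\begin{theorem}\label{thm:hidden}
There is a finite linear quantitative equational theory, with a computable distance $E$, that has the following property. Every finite ground convergent system that presents $E$, and whose rules of positive cost are linear, has hidden points.
\end{theorem}

\begin{proof}
For a prime $q$, form the bipartite graph on two copies of $\mathbb F_q^2$ in which $(x,y)$ is adjacent to $(a,b)$ when $y=ax+b$. It is $q$-regular. It has no cycle of length $4$, since two points lie on at most one line. Let $\Gamma$ be the disjoint union of these graphs. Identify its vertices effectively with $\N$, and let $e_0(z)$ and $e_1(z)$ be the ends of its $z$th edge.

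Consider the sorted system, with numerals and elements, given by
\[
\mathtt{end}_0(z)\rul{1}\mathtt{end}_1(z),\qquad
\mathtt{end}_0(z)\Rightarrow\pt(e_0(z)),\qquad
\mathtt{end}_1(z)\Rightarrow\pt(e_1(z)).
\]
Add the cleaning rules, and read all rules as quantitative equations. Each well-sorted element reduces for free to exactly one term $\pt(n)$. A step of cost $1$ moves $n$ along an edge of $\Gamma$, and every edge arises in this way. By Lemma~\ref{lem:sorts}, the points of the theory are the vertices of $\Gamma$, with the path metric, together with one isolated point for each numeral. So $E$ is computable.

A system that presents $E$ without hidden points has these same points and distances. For every prime $q$, it thus has a convertibility class forming a finite $q$-regular graph with no cycle of length $3$ or $4$. This contradicts Lemma~\ref{lem:degree}.
\end{proof}

A completion procedure in the style of Knuth and Bendix adds consequences of the axioms, and possibly new defined symbols. Neither creates points. No such procedure can therefore turn the theory above into a finite, linear, ground convergent system, although Theorem~\ref{thm:main} provides one.

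\section{BEYOND CONVERGENCE: GRADES AND REAL DISTANCES}
\label{sec:graded}

A finite system with rational costs presents only discrete distances. The graded systems of~\cite{GD22} escape this limitation. Each argument place of each symbol has a \emph{grade}, which we take to be a non-negative rational. The grade of a position is the product of the grades above it, and a step costs the cost of its rule times the grade of its position. A system is \emph{balanced} if, in every rule, the grades of the occurrences of each variable have the same sum on both sides.

Let $\Sigma$ be a signature with positive rational grades. A \emph{graded term distance} is a pseudometric on $\Ts$ that satisfies~\eqref{eq:nonexp} with each summand multiplied by the corresponding grade. It is \emph{upper semicomputable} if the set of triples $(t,u,q)$, with $q$ rational and $d(t,u)<q$, is computably enumerable.

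\begin{theorem}\label{thm:graded}
A graded term distance is presented by a finite balanced graded system if and only if it is upper semicomputable. The system can be taken linear, with one rule of positive cost.
\end{theorem}

\begin{proof}
If $d$ is presented by a finite system, we enumerate the triples by enumerating conversions.

Conversely, let $(a^0_z,a^1_z,q_z)_{z\in\N}$ be a computable enumeration of the triples. For $i\in\{0,1\}$, let $\beta_i(z,m,n)$ be an index of the term $a^i_z$ if $q_z\leq3^m2^{-n}$, and $0$ otherwise. Let $h_f(n_1,\dots,n_r)$ be an index of $f(t_{n_1},\dots,t_{n_r})$. We use three sorts: numerals, elements, and \emph{gauges}. Gauges are built from $\mathtt u_0$ and $\mathtt u_1$, which take two numerals, and from the unary symbols $\mathtt{triple}$ and $\mathtt{half}$, of grades $3$ and $1/2$. The symbol $\mathtt{link}$ takes a numeral and a gauge, the latter with grade $1$, and gives an element. Every argument place for numerals has grade $0$. The rules are as follows, for $i\in\{0,1\}$ and $f\in\Sigma$.

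\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}\vspace{-1ex}
\begin{gather*}
\mathtt u_0(\Z,\Z)\rul{1}\mathtt u_1(\Z,\Z)\\
\mathtt{triple}(\mathtt u_i(m,n))\mapsto\mathtt u_i(\Su(m),n)\qquad
\mathtt{half}(\mathtt u_i(m,n))\mapsto\mathtt u_i(m,\Su(n))\\
\mathtt{link}(z,\mathtt u_i(m,n))\Rightarrow\pt(\beta_i(z,m,n))\qquad
f(\pt(n_1),\dots,\pt(n_r))\Rightarrow\pt(h_f(n_1,\dots,n_r))
\end{gather*}
\end{minipage}}
\medskip

All variables occur with grade $0$, so the system is balanced. We add no cleaning rules.

We first prove $\conv\leq d$. Each $t\in\Ts$ reduces for free to $\pt(n)$, where $n$ is its index; we always use least indices. If $q_z\leq3^m2^{-n}$, there is a step
\[
\mathtt{link}(z,\mathtt{triple}^m(\mathtt{half}^n(\mathtt u_0(\Z,\Z))))\to
\mathtt{link}(z,\mathtt{triple}^m(\mathtt{half}^n(\mathtt u_1(\Z,\Z))))
\]
of cost $3^m2^{-n}$, whose ends are freely convertible with $a^0_z$ and $a^1_z$. The numbers $3^m2^{-n}$ are dense in $(0,\infty)$, because $\log_23$ is irrational. Hence $\conv(a^0_z,a^1_z)\leq q_z$ for every $z$, which gives the claim.

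For the converse inequality, the proof of Lemma~\ref{lem:sorts}(2) applies to graded costs as well, since $\pi$ does not change the symbols above a redex that lies outside the aliens. So we need only consider well-sorted conversions. Interpret gauges as triples $(i,m,n)$ and elements as $\Sigma$-terms. The term $\pt(n)$ denotes $t_n$, the symbols of $\Sigma$ denote themselves, and the other symbols denote what the free rules compute. Free rules preserve this interpretation.

Now consider a use of the first rule inside an element. Above it lie $m$ symbols $\mathtt{triple}$ and $n$ symbols $\mathtt{half}$, in some order, then one $\mathtt{link}$, and then a $\Sigma$-context of some grade $\kappa$. By the definition of $\beta_i$, the interpretation of the $\mathtt{link}$ subterm moves by at most $3^m2^{-n}$. That of the whole term therefore moves by at most $\kappa3^m2^{-n}$, which is the cost of the step. So $d\leq\conv$.
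\end{proof}

\begin{example}
Generate $\N^2$ from the origin by its two unit translations, and give it the Euclidean distance. This term distance is not discrete, so no finite ungraded system with rational costs presents it. By Theorem~\ref{thm:graded}, a finite graded system presents it exactly. Its irrational values are infima that no conversion attains.
\end{example}

\section{CONCLUSION, RELATED, AND FUTURE WORK}

We have determined the expressive power of finite quantitative rewriting on closed terms. Ground convergent systems present exactly the computable discrete distances, and graded systems present exactly the upper semicomputable ones. The geometry imposed by quantitative confluence excludes no computable discrete distance, but it may force us to enlarge the space.

Three questions remain open. The first is whether Theorem~\ref{thm:main} holds with confluence on open terms, which would require critical pairs to be joined uniformly in their variables. The second is what replaces boxes and domination over other quantales. The third concerns efficiency: our boxes grow very quickly, and we do not know which distances admit presentations with reductions of polynomial length.

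\paragraph{Related Work}
The framework, the metric word problems, and the completion problem are due to Gavazzo and Di Florio~\cite{GD22}, building on the quantitative algebra of Mardare, Panangaden, and Plotkin~\cite{MPP16}. Later work has developed narrowing for graded systems~\cite{ALEK25}, compactness of quantitative theories~\cite{MR26}, and the preservation of distances in free algebras under approximate laws~\cite{Pan26}. These works study the consequences of given axioms. We are not aware of an earlier characterisation of the distances that have finite, or finite convergent, presentations.

The closest result is the theorem of Bergstra and Tucker~\cite{BT95}, on which Theorem~\ref{thm:main} is modelled. There the system only has to evaluate terms, so none of the obstacles of Section~\ref{sec:obstacles} arises. Theorem~\ref{thm:hidden} plays a role like that of Squier's examples~\cite{Squ87}, but its obstruction is geometric and survives the addition of arbitrary function symbols. Theorem~\ref{thm:graded} is in the spirit of Higman's embedding theorem~\cite{Hig61} and of Ol'shanskii's description of subgroup distortion~\cite{Ols97}, although terms make the encoding much easier than groups do.

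Several of our tools are classical. Dominated vertices come from the study of pursuit games~\cite{NW83,CLP00}, and isometric embeddings of graphs in products of paths appear in~\cite{NR83}. Extending non-expansive maps through intersecting balls goes back to Aronszajn and Panitchpakdi~\cite{AP56}, and the function $\varphi$ of Lemma~\ref{lem:embed} is Kat\v{e}tov's extension~\cite{Kat88}. Valley-shaped shortest paths also underlie contraction hierarchies in route planning~\cite{GSSD08}. The treatment of aliens follows the usual arguments for eliminating sorts~\cite{Zan94}. What is new here is the use of domination to resolve simultaneous steps, together with one effective construction that provides domination, the ball property, and finiteness of constraints at the same time.

\end{document}
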